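\documentclass{article}
\usepackage[left=1.5in,right=1.5in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CP{\mathbb{CP}}
\newcommand\db{\bar\partial}
\newcommand\mb{\bar\mu}
\newcommand\cZ{\mathcal{Z}}
\newcommand\oo{\mathfrak{o}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Td}{Td}

\title{Obstructions to Hodge numbers\\ for almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

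\begin{document}
\maketitle

\begin{abstract}
We determine which cohomology theories of complex manifolds extend, as functors of the de Rham multicomplex, to finite-dimensional theories of compact almost complex manifolds. They are exactly those that vanish on the bicomplexes representing witness cycles, which excludes Dolbeault, Bott--Chern, and Aeppli cohomology. Assuming no functoriality, we show that the Hodge numbers have an upper semicontinuous extension satisfying the Fr\"olicher inequalities if and only if the complex dimension is at most two, and that from dimension six on the Riemann--Roch formula is lost as well. This answers negatively the second half of the Kodaira--Spencer problem, Problem~20 of Hirzebruch's list, in its functorial and its semicontinuous form.
\end{abstract}

\section{Introduction}

The Hodge numbers of a compact complex manifold are finite and are read off functorially from its bicomplex of forms. They bound the Betti numbers, compute the Todd genus, and vary upper semicontinuously with the complex structure \cite{KS}. On an almost complex manifold $X$ we have $d=\mb+\db+\partial+\mu$, so the forms $A(X)$ are only a $4$-multicomplex and $\db$ has no cohomology. One can still choose a metric and count $\db$-harmonic forms. In Problem~20 of Hirzebruch's 1954 list \cite{Hir,Kot}, Kodaira and Spencer asked whether these counts are independent of the metric. If not, they asked for ``some other definition of the $h^{p,q}$ of $M^n$ which depends only on the almost-complex structure and which generalizes the $h^{p,q}$ of a complex manifold.''

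Both halves of the problem have received attention. Holt and Zhang settled the first by showing that the counts depend on the metric \cite{HZ}. For the second, Cirici and Wilson proposed the groups $H(H(A(X),\mb),\db)$ and equipped them with a Fr\"olicher spectral sequence \cite{CW}. Coelho, Placini, and Stelzig then found these groups to be infinite-dimensional on every compact non-integrable $4$-manifold \cite{CPS}. In real dimension four, Cirici and Wilson recovered finite numbers from the next page \cite{CW4}. Further candidates for Dolbeault, Bott--Chern, and Aeppli cohomology were introduced in \cite{CPS}, by Sillari and Tomassini \cite{ST}, and by Lin \cite{Lin}. Piovani obtained one finite cohomological invariant from an elliptic complex and pointed out how scarce such invariants are \cite{Pio}. These works examine particular constructions, and leave open whether a better one exists.

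The algebraic side of the problem is governed by the adjunction $\mathbf q\dashv\mathbf j$ between $4$-multicomplexes and bicomplexes \cite{CLW}. Hu recently proved that it is a Quillen equivalence \cite{Hu}. His method is to evaluate the unit on the objects representing witness cycles, and to reach all cofibrant objects by assembling them from these cells. It follows that the Cirici--Wilson groups are the only extension of Dolbeault cohomology that inverts the weak equivalences of \cite{Hu}. We show that the same cells also control the extensions which are not homotopy invariant.

Taken literally, the request of Kodaira and Spencer can be met by artificial recipes (Remark~\ref{sharp}). Its substance is whether some definition retains the basic properties of Hodge numbers. We treat two precise versions of this question, one asking for a cohomology and the other only for numbers.

For the first, let $H$ be a cohomology theory of bicomplexes, with shifts $H^{p,q}$ (Definition~\ref{theory}). An \emph{extension} of $H^{p,q}$ is any functor on $4$-multicomplexes that restricts to $H^{p,q}$ on bicomplexes. This includes every generalization built from kernels and images of expressions in $\mb,\db,\partial,\mu$. An extension is \emph{finite} if it is finite-dimensional on $A(X)$ for all compact almost complex $X$. By \emph{cells} we mean the bicomplexes representing the witness $r$-cycles, $r\ge1$, of the two spectral sequences.

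\begin{theorem}\label{main1}
The functors $H^{p,q}$ all admit finite extensions if and only if $H$ vanishes on every cell. In particular, Dolbeault cohomology, Bott--Chern cohomology, Aeppli cohomology, and each Fr\"olicher page $E_r$ with $1\le r<\infty$ fail in some bidegree to have a finite extension.
\end{theorem}

For Dolbeault cohomology, the failure occurs in bidegree $(1,1)$ on every compact non-integrable $4$-manifold (Theorem~\ref{four}).

For the second version, a \emph{system of Hodge numbers} in dimension $n$ assigns integers $h^{p,q}(M,J)\ge0$, $0\le p,q\le n$, to every compact connected almost complex manifold of real dimension $2n$, subject to three conditions.
\begin{enumerate}[({H}1)]
\item Isomorphic almost complex manifolds have the same numbers.
\item If $J$ is integrable, then $h^{p,q}(M,J)=\dim H_{\db}^{p,q}(M,J)$.
\item For every smooth family $J_t$ on $M$, we have $h^{p,q}(M,J_t)\le h^{p,q}(M,J_0)$ for $t$ near $0$.
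\end{enumerate}
Condition (H3) is automatic for metric-independent numbers that are kernel dimensions of elliptic operators depending smoothly on $J$ and a metric.

\begin{theorem}\label{main2}\leavevmode
\begin{enumerate}[(1)]
\item For $n\ge3$, no system of Hodge numbers satisfies the Fr\"olicher inequality $h^{1,0}+h^{0,1}\ge b_1$.
\item For $n\ge6$, no system of Hodge numbers with $h^{0,0}=1$ satisfies the Riemann--Roch formula $\sum_q(-1)^qh^{0,q}=\Td(M,J)$.
\item For $n\le2$, there is a system of Hodge numbers with $h^{0,0}=1$ that satisfies this formula and all Fr\"olicher inequalities.
\end{enumerate}
\end{theorem}

Both theorems come from the gap between the two ways of forcing a multicomplex to be a bicomplex: passing to a quotient and passing to a subobject. For Theorem~\ref{main1}, every extension factors the map between the two, and we measure this map on cells. For Theorem~\ref{main2}, we make $\mu$ and $\mb$ tend to zero in two ways and obtain complex manifolds with incompatible Hodge numbers.

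Section~2 recalls the cells and the structure of bounded bicomplexes. Section~3 uses base change to construct a smallest extension, and proves that it is finite when $H$ vanishes on cells. Section~4 realizes each cell with unbounded multiplicity on a compact manifold and completes the proof of Theorem~\ref{main1}. Section~5 proves Theorem~\ref{main2}.

\section{Multicomplexes and cells}

We work over $\CC$ with the bidegrees and signs of complex geometry. These differ from the conventions of \cite{CLW,Hu} by a regrading and a change of signs.

\begin{definition}[$4$-multicomplex]
A \emph{$4$-multicomplex} is a bigraded vector space $K$ with operators $\mb,\db,\partial,\mu$ of bidegrees $(-1,2)$, $(0,1)$, $(1,0)$, $(2,-1)$, whose sum $d$ satisfies $d^2=0$. It is a \emph{bicomplex} if $\mu=\mb=0$. Morphisms preserve bidegrees and commute with $d$.
\end{definition}

From now on all multicomplexes are \emph{bounded}: they are nonzero in only finitely many bidegrees, though possibly of infinite dimension. We write $H_d$ for total cohomology and $\CC(p,q)$ for the one-dimensional bicomplex in bidegree $(p,q)$. Tensor products carry the Koszul sign. Exchanging the two indices while keeping $d$ defines an involution $K\mapsto K^\oo$, and $A(M,J)^\oo=A(M,-J)$.

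\begin{definition}[witness cycles and cells, cf.~\cite{CELW,Hu}]
Let $r\ge1$. A \emph{witness $r$-cycle} of bidegree $(p,q)$ in a bicomplex $B$ is a tuple $(x_0,\dots,x_{r-1})$ with $x_j\in B^{p+j,q-j}$ and
\[
\db x_0=0,\qquad \partial x_{j-1}+\db x_j=0\quad(1\le j<r).
\]
Such tuples correspond to morphisms $\cZ_r(p,q)\to B$, where $\cZ_r(p,q)$ is the bicomplex with basis $x_0,\dots,x_{r-1},\partial x_0,\dots,\partial x_{r-1}$ in which these equations define $\db x_j$. The \emph{cells} are the bicomplexes $\cZ_r(p,q)$ and $\cZ_r(p,q)^\oo$.
\end{definition}

A \emph{square} is a free bicomplex on one generator. By \cite[Corollary~3.2]{Hu}, the cells are, up to squares, the base changes of the representing objects of $4$-multicomplexes. As in \cite{Hu}, the witness cycle $(1,0,\dots,0)$ defines a tautological morphism
\[
\varepsilon_r:\cZ_r(p,q)\to\CC(p,q).
\]

\begin{lemma}\label{split}
The morphism $\varepsilon_r\otimes\id:\cZ_r(a,b)\otimes\cZ_r(p,q)\to\CC(a,b)\otimes\cZ_r(p,q)$ has a section, and its target is isomorphic to $\cZ_r(a+p,b+q)$.
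\end{lemma}
\begin{proof}
A tuple is a witness $r$-cycle exactly when $\db+t\partial$ annihilates $\sum_jx_jt^j$ modulo $t^r$. By the Leibniz rule, the elements $\sum_{i+k=j}x_i\otimes x_k$, $0\le j<r$, therefore form a witness $r$-cycle in the tensor product. Let $\Delta$ be the corresponding morphism from $\cZ_r(a+p,b+q)$. Then $(\varepsilon_r\otimes\id)\Delta$ sends $x_j$ to $1\otimes x_j$. It is a surjection between spaces of dimension $2r$, hence an isomorphism.
\end{proof}

\begin{theorem}[{\cite{KQ,Ste}}]\label{structure}
Every bounded bicomplex is a direct sum of finite-dimensional indecomposable bicomplexes.
\begin{enumerate}[(1)]
\item An indecomposable is a square, a cell (an even zigzag), or an odd zigzag. Its total cohomology is zero in the first two cases and one-dimensional in the third.
\item Only finitely many isomorphism classes of indecomposables are supported in a given finite set of bidegrees.
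\item For $r\ge1$, the Fr\"olicher differential $d_r$ is nonzero on the cells $\cZ_r(p,q)$ and zero on all other indecomposables.
\end{enumerate}
\end{theorem}

\begin{definition}[cohomology theory, cf.~\cite{Ste2}]\label{theory}
A \emph{cohomology theory} is a linear functor $H$ from bounded bicomplexes to vector spaces which preserves bounded direct sums, vanishes on squares, and is finite-dimensional on finite-dimensional bicomplexes. Its shifts are the cohomology theories $H^{p,q}(B)=H(\CC(-p,-q)\otimes B)$.
\end{definition}

\begin{remark}\label{examples}
On $\cZ_r(p,q)$, the element $x_0$ defines a nonzero class in Aeppli cohomology and in $E_1=H_{\db},E_2,\dots,E_r$. The element $\partial x_{r-1}$ defines a nonzero Bott--Chern class. In contrast, de Rham cohomology, the steps of its two Hodge filtrations, and $E_\infty$ vanish on all cells.
\end{remark}

\section{Base change and minimal extensions}

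The inclusion $\mathbf j$ of bicomplexes into $4$-multicomplexes has adjoints $\mathbf q\dashv\mathbf j\dashv\mathbf s$. Here $\mathbf qK$ is the quotient of $K$ by the submulticomplex generated by $\mu K+\mb K$, and $\mathbf sK$ is the largest submulticomplex on which $\mu$ and $\mb$ vanish; compare \cite[Section~4.1]{CLW} and \cite[Appendix~A]{CPS}. We usually omit $\mathbf j$ from the notation. The counit and the unit compose to a natural morphism of bicomplexes
\[
c_K:\mathbf sK\to K\to\mathbf qK.
\]
An extension of $H$ is a functor $F$ from $4$-multicomplexes to vector spaces with $F\mathbf j\cong H$. We put $H_{\min}(K)=\im H(c_K)$.

\begin{proposition}\label{minimal}
The functor $H_{\min}$ is an extension of $H$. If $F$ is any extension of $H$ and a morphism of bicomplexes $g:B\to B'$ factors through $K$, then
\[
\rank H(g)\le\dim H_{\min}(K)\le\dim F(K).
\]
\end{proposition}
\begin{proof}
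The first assertion holds because $c_K$ is natural and is the identity on bicomplexes. By the two adjunctions, $g$ factors through $c_K$, which gives the first inequality. The map $H(c_K)$ is isomorphic to $F(c_K)$, which factors through $F(K)$. This gives the second.
\end{proof}

\begin{lemma}\label{factor}
Let $g:Z\to B$ be a morphism of bicomplexes with $\dim Z<\infty$ and $H_d(g)=0$. Then $g$ factors through a finite direct sum of squares and cells.
\end{lemma}
\begin{proof}
Regard $g$ as a closed element of bidegree $(0,0)$ in $B\otimes Z^\vee$. By the K\"unneth formula it is exact. Write
\[
g=d(u_{-r}+\dots+u_{r-1}),
\]
where $r\ge1$ and $u_j$ has bidegree $(j,-1-j)$. Comparing bidegrees gives $g=\partial u_{-1}+\db u_0$ and $\partial u_{j-1}+\db u_j=0$ for $j\ne0$. Thus $(u_{-r},\dots,u_{-1})$ is a witness $r$-cycle in $B\otimes Z^\vee$, and $(u_{r-1},\dots,u_0)$ is one in $(B\otimes Z^\vee)^\oo$.

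These two cycles define a morphism $C\to B\otimes Z^\vee$ from a sum $C$ of two cells, and $g$ is the image of a closed element of $C^{0,0}$. Hence $g:Z\to B$ factors through $C\otimes Z$. This bicomplex is finite-dimensional and has no total cohomology, so Theorem~\ref{structure} gives the assertion.
\end{proof}

\begin{proposition}\label{finite}
Suppose that $H$ vanishes on all cells. If $\dim H_d(K)<\infty$, then $\dim H_{\min}(K)<\infty$.
\end{proposition}
\begin{proof}
By Theorem~\ref{structure}, we can write $\mathbf sK=E\oplus\bigoplus_Z Z\otimes U_Z$. Here $E$ is a sum of squares and cells, $Z$ runs through finitely many odd zigzags, and the $U_Z$ are vector spaces. We have $H(E)=0$.

Let $z\in Z$ represent a generator of $H_d(Z)$. The kernel of the map $U_Z\to H_d(K)$, $u\mapsto[z\otimes u]$, has finite codimension. For $u$ in this kernel, the restriction of $c_K$ to $Z\otimes u$ is zero on $H_d$. By Lemma~\ref{factor} it is also zero on $H$. Now choose a basis of each $U_Z$ containing a basis of the kernel. This decomposes $H(\mathbf sK)$ into finite-dimensional summands $H(Z\otimes u)$, and $H(c_K)$ vanishes on all but finitely many of them.
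\end{proof}

\section{Cells in de Rham multicomplexes}

Fix $r\ge1$ and put $m=r-1$. We construct a compact almost complex nilmanifold $X_r$ of real dimension $4r$. Wedge signs are omitted.

Take complex $1$-forms $\zeta,\psi,\theta_1,\dots,\theta_{2m}$ on $\RR^{4r}$ whose real and imaginary parts form a basis. Declare $\zeta,\psi,\theta_1,\dots,\theta_m$ to be of type $(1,0)$, and $\theta_{m+1},\dots,\theta_{2m}$ to be of type $(0,1)$. Let $\rho$ be the real derivation of degree zero of the exterior algebra given by
\[
\rho\zeta=\bar\psi-\psi,\qquad\rho\psi=0,\qquad\rho\theta_j=\theta_{j+1}\quad(\theta_{2m+1}=0).
\]
It is nilpotent and annihilates $\xi=\zeta+\bar\zeta$. Hence $d\omega=\xi\,\rho\omega$ is the differential of a nilpotent Lie algebra with rational structure constants. Let $X_r$ be the quotient of the simply connected group by a lattice belonging to this rational structure. For $r=1$ this is a Kodaira--Thurston manifold, and our use of Fourier modes is in the spirit of \cite{HZ}.

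The closed form $\xi$ has rational periods. So there are a real number $\kappa\ne0$ and a function $f:X_r\to S^1$ with $df=i\kappa f\xi$. For an invariant form $\omega$ and $k\in\ZZ$ we have
\begin{equation}\label{twisted}
d(f^k\omega)=f^k\xi\,T_k\omega,\qquad T_k=ik\kappa+\rho,
\end{equation}
and $T_k$ is invertible if $k\ne0$. Let $\rho_-$ and $\rho_+$ be the components of $\rho$ of bidegrees $(-1,1)$ and $(1,-1)$. Their only nonzero values on generators are
\[
\rho_-\zeta=\bar\psi,\quad\rho_-\theta_m=\theta_{m+1},\qquad
\rho_+\bar\zeta=\psi,\quad\rho_+\bar\theta_m=\bar\theta_{m+1},
\]
where the entries involving $\theta$ are absent if $m=0$. By \eqref{twisted},
\begin{equation}\label{extreme}
\mb(f^k\omega)=f^k\bar\zeta\,\rho_-\omega,\qquad\mu(f^k\omega)=f^k\zeta\,\rho_+\omega.
\end{equation}

\begin{lemma}\label{modes}
For $k\ge1$ there are morphisms of $4$-multicomplexes
\[
\cZ_r(1,r)\xrightarrow{\ \iota_k\ }A(X_r)\xrightarrow{\ \pi_k\ }\CC(1,r)
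\]
such that $\pi_k\iota_k=\varepsilon_r$, and $\pi_l\iota_k=0$ for $l\ne k$.
\end{lemma}
\begin{proof}
The space $V=\Lambda^m\langle\theta_1,\dots,\theta_{2m}\rangle$ is stable under $\rho$ and $\rho_-$. On $V$ we have $\rho_+=0$ and $\rho_-^2=0$. Put $w=\theta_1\cdots\theta_m$ and $u_k=T_k^{-2}w\in V$, and define
\[
\omega_k=\bar\zeta\psi\,T_ku_k+\bar\psi\psi\,u_k-\xi\psi\,\rho_-u_k.
\]
Every term contains $\psi$, so $\rho_+\omega_k=0$. Moreover,
\[
\rho_-\omega_k=\bar\zeta\psi\,\rho_-T_ku_k+\bar\psi\psi\,\rho_-u_k-\bar\psi\psi\,\rho_-u_k
\]
is divisible by $\bar\zeta$. By \eqref{extreme}, both $\mu$ and $\mb$ annihilate $f^k\omega_k$. Next, $\rho\bar\zeta=\psi-\bar\psi$ gives
\[
T_k(\bar\zeta\psi\,T_ku_k)=\bar\zeta\psi\,w-\bar\psi\psi\,T_ku_k,\qquad
T_k(\bar\psi\psi\,u_k)=\bar\psi\psi\,T_ku_k,
\]
while $T_k$ sends the last term of $\omega_k$ to a multiple of $\xi$. Therefore
\begin{equation}\label{pure}
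d(f^k\omega_k)=f^k\zeta\bar\zeta\psi\,w\in A^{r+1,1}(X_r).
\end{equation}

The components of $u_k$ and $T_ku_k$ have first degree between $0$ and $m$. Those of $\rho_-u_k$ have first degree between $0$ and $m-1$. Thus $f^k\omega_k=a_0+\dots+a_{r-1}$ with $a_j\in A^{1+j,r-j}(X_r)$. Since $\mu$ and $\mb$ are homogeneous, they annihilate each $a_j$. Then \eqref{pure} gives $\db a_0=0$ and $\partial a_{j-1}+\db a_j=0$ for $1\le j<r$. The form $\partial a_j=d(a_0+\dots+a_j)$ is closed and homogeneous, so all four operators annihilate it. Hence $(a_0,\dots,a_{r-1})$ is a witness $r$-cycle in $\mathbf sA(X_r)$. This defines $\iota_k$.

To define $\pi_l$, consider
\[
b_l=f^{-l}\zeta\bar\zeta\,w\,\bar\theta_1\cdots\bar\theta_{2m}\in A^{2r-1,r}(X_r).
\]
This form is divisible by $\xi$, hence closed by \eqref{twisted}. By Stokes' theorem, $a\mapsto\int_{X_r}b_l\,a$ is a morphism $A(X_r)\to\CC(1,r)$. Its composite with $\iota_k$ is $\varepsilon_r$ multiplied by
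\begin{equation}\label{pairing}
\int_{X_r}b_l\,a_0=\int_{X_r}b_l\,f^k\omega_k
=\int_{X_r}f^{k-l}\,\zeta\bar\zeta\,w\,\bar\theta_1\cdots\bar\theta_{2m}\,\bar\psi\psi\,u_k.
\end{equation}
An invariant form of top degree can be written as $\xi\omega$ with $\omega$ invariant. For $j\ne0$ we have $f^j\xi\omega=d(f^jT_j^{-1}\omega)$. So \eqref{pairing} vanishes for $l\ne k$.

For $l=k$, the number \eqref{pairing} is a nonzero multiple of the coefficient of $w'=\theta_{m+1}\cdots\theta_{2m}$ in
\[
u_k=\sum_{j\ge0}(-1)^j(j+1)(ik\kappa)^{-j-2}\rho^jw.
\]
Use the basis of $V$ given by monomials with increasing indices. The operator $\rho$ annihilates $w'$. It sends every other basis element to a nonempty sum of basis elements whose index sum is larger by one. The index sum of $w'$ exceeds that of $w$ by $m^2$, and no other basis element attains it. Consequently $w'$ occurs in $\rho^jw$ only for $j=m^2$, and there with a positive coefficient. Thus \eqref{pairing} is nonzero for $l=k$, and a rescaling of the functional gives $\pi_k$.
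\end{proof}

\begin{proposition}\label{retract}
For every $r\ge1$ there are a compact almost complex manifold $X$ and a bidegree $(p,q)$ such that $\cZ_r(p,q)^{\oplus N}$ is a retract of the $4$-multicomplex $A(X)$ for all $N\ge1$.
\end{proposition}
\begin{proof}
There is a compact complex manifold $Y$ whose Fr\"olicher differential $d_r$ is nonzero: the Iwasawa manifold for $r=1$, and the nilmanifolds of \cite{BR} for $r\ge2$. By Theorem~\ref{structure}, some cell $C=\cZ_r(a,b)$ is a direct summand of $A(Y)$. Put $X=X_r\times Y$ and consider
\[
\cZ_r(1,r)\otimes C\longrightarrow A(X)\longrightarrow\CC(1,r)\otimes A(Y)\longrightarrow\CC(1,r)\otimes C.
\]
The first map is $\iota_k\otimes\id$ followed by the exterior product. The second multiplies by the rescaled form $b_l$ and integrates over $X_r$. It is a morphism by Stokes' theorem, and it restricts to $\pi_l\otimes\id$ on $A(X_r)\otimes A(Y)$. The third map is the projection.

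By Lemma~\ref{modes}, the composite is $\varepsilon_r\otimes\id$ for $l=k$ and zero otherwise. Precompose with the section from Lemma~\ref{split}, and let $k$ and $l$ run from $1$ to $N$. This exhibits $\cZ_r(a+1,b+r)^{\oplus N}$ as a retract of $A(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $H$ vanishes on all cells, then so does each $H^{p,q}$. Compact manifolds have finite-dimensional de Rham cohomology, so $(H^{p,q})_{\min}$ is a finite extension by Proposition~\ref{finite}.

Conversely, suppose that $H(\cZ_r(a,b))\ne0$, and take $X$ and $(p,q)$ from Proposition~\ref{retract}. Then $H^{p-a,q-b}$ is nonzero on $\cZ_r(p,q)$. Apply Proposition~\ref{minimal} to the identity of $\cZ_r(p,q)^{\oplus N}$. It shows that every extension of $H^{p-a,q-b}$ has dimension at least $N$ on $A(X)$, for every $N$. The cells $\cZ_r(a,b)^\oo$ are handled by changing the sign of the almost complex structure. The last assertion follows from Remark~\ref{examples}.
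\end{proof}

In real dimension four, no special example is needed for Dolbeault cohomology. The following result extends the integrability criterion of \cite{CPS} from the Cirici--Wilson groups to all extensions.

\begin{theorem}\label{four}
Let $F$ be any extension of $H_{\db}^{1,1}$, and let $X$ be a compact almost complex $4$-manifold. Then $F(A(X))$ is finite-dimensional if and only if $X$ is integrable.
\end{theorem}
\begin{proof}
If $X$ is integrable, then $F(A(X))$ is a Dolbeault cohomology group and is finite-dimensional. For the converse, write $A=A(X)$. For reasons of bidegree, the submulticomplex $A^{1,1}\oplus A^3\oplus A^4$ and the quotient $A/(A^{2,0}\oplus A^{0,2}\oplus A^3\oplus A^4)$ are bicomplexes. On $H_{\db}^{1,1}$, the morphism between them induces
\[
Z:=\ker(\db|_{A^{1,1}})\longrightarrow A^{1,1}/\db A^{1,0}.
\]
If $F(A)$ is finite-dimensional, this map has finite rank by Proposition~\ref{minimal}. Its kernel is $\db W$, where $W=\ker(\db^2|_{A^{1,0}})$.

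Choose a Hermitian metric. The operator $(\db^*,\db):A^{1,1}\to A^{1,0}\oplus A^{1,2}$ is elliptic, so its image has finite codimension. Intersecting the image with $A^{1,0}$ shows that $\db^*Z$ has finite codimension in $A^{1,0}$. Hence so does $\db^*\db W$. The operator $\db^*\db$ is elliptic on $A^{1,0}$ and has finite-dimensional kernel. Therefore $W$ itself has finite codimension, that is, $\db^2|_{A^{1,0}}$ has finite rank.

A differential operator of finite rank is zero, as one sees from sections with disjoint supports. Since $\db^2$ is a derivation and vanishes on $A^{1,0}$, it vanishes on functions. Thus $\mb\partial g=-\db^2g=0$ for every function $g$. The tensor $\mb:A^{1,0}\to A^{0,2}$, which is the Nijenhuis tensor up to a constant, is therefore zero.
\end{proof}

\section{Semicontinuous Hodge numbers}

We now drop functoriality and fix a system of Hodge numbers.

\begin{lemma}\label{limits}
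Let $J_{x,y}$, for real $x,y$ with $|x|<1$, be a smooth family of almost complex structures on $M$. Suppose that $\varphi^*J_{x,y}=J_{x,y/\nu}$ for a diffeomorphism $\varphi$ and a number $\nu>1$. Then for all sufficiently small $x>0$ and all $p,q$,
\[
h^{p,q}(M,J_{x,1})\le\min\{h^{p,q}(M,J_{0,1}),\,h^{p,q}(M,J_{x,0})\}.
\]
\end{lemma}
\begin{proof}
The first bound is (H3) for the family $x\mapsto J_{x,1}$. Now fix $x$. By (H1), the structures $J_{x,1}$ and $J_{x,\nu^{-k}}$ have the same numbers for all $k$. The second bound follows from (H3) for the family $y\mapsto J_{x,y}$.
\end{proof}

Our first family lives on Nakamura's manifold \cite{Nak}. Its two coordinate axes are deformations studied by Nakamura and by Angella and Kasuya \cite{AK}. The point is to join them through non-integrable structures with a scaling symmetry. We include the computation of the two Hodge numbers that we need.

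\begin{proposition}\label{nakamura}
There is a compact connected $6$-manifold $M$ with $b_1(M)=2$ and a family as in Lemma~\ref{limits}, integrable for $xy=0$, such that
\[
H_{\db}^{1,0}(M,J_{0,1})=0,\qquad\dim H_{\db}^{0,1}(M,J_{x,0})=1\quad(0<x<1).
\]
\end{proposition}
\begin{proof}
Let $\lambda=(3+\sqrt5)/2$ and $\ell=\log\lambda$. Let $L\subset\RR^2$ be the lattice obtained from the two real embeddings of $\ZZ[\lambda]$, and put $T=\CC^2/(L+iL)$. The matrix $\mathrm{diag}(\lambda,\lambda^{-1})$ preserves $L$. Define $\widetilde M=(\CC/2\pi i\ZZ)\times T$ and
\[
M=\widetilde M/\langle\gamma\rangle,\qquad\gamma(z,w_1,w_2)=(z+\ell,\lambda w_1,\lambda^{-1}w_2).
\]
Then $M$ is the product of a circle and a mapping torus whose monodromy has no fixed vector in $H^1(T;\RR)$. So $b_1(M)=2$. Let $J_{x,y}$ be the structure whose $(1,0)$-forms are spanned by the $\gamma$-invariant forms
\[
dz+x\,d\bar z+y\,e^{-z}d\bar w_1,\qquad e^{-z}dw_1,\qquad e^zdw_2.
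\]
The translation $\varphi$ given by $z\mapsto z+1$ satisfies $\varphi^*J_{x,y}=J_{x,y/e}$. Local holomorphic coordinates are $(e^z+y\bar w_1,w_1,w_2)$ if $x=0$, and $(z+x\bar z,w_1,w_2)$ if $y=0$.

Consider $J_{0,1}$. The forms $d(e^z+\bar w_1),dw_1,dw_2$ are a holomorphic coframe on $\widetilde M$. A holomorphic function $g$ on $\widetilde M$ is bounded and entire on each line where $z$ and $w_1$ are constant, so it is constant there. Such a line is dense in $T$, because $\ZZ[\lambda]$ is dense in $\RR$. Hence $g$ depends only on $z$, and expanding $dg$ in the coframe gives $dg=0$. A holomorphic $1$-form on $M$ therefore lifts to a constant combination of the coframe. Since $\gamma^*$ multiplies the three forms by $\lambda,\lambda,\lambda^{-1}$, this combination is zero.

Consider $J_{x,0}$ with $0<x<1$. The coordinate $s=z+x\bar z$ defines a holomorphic fibre bundle $\pi:M\to E$ with fibre $T$, where $E$ is the elliptic curve with periods $2\pi i(1-x)$ and $\ell(1+x)$. We have $\pi_*\mathcal O=\mathcal O_E$, and the classes of $d\bar w_1,d\bar w_2$ are a local holomorphic frame of $R^1\pi_*\mathcal O$. The coefficients of a global section are entire functions satisfying
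\[
g(s+2\pi i(1-x))=g(s),\qquad g(s+\ell(1+x))=\lambda^{\pm1}g(s).
\]
Expand $g=\sum_{k\in\ZZ}g_ke^{ks/(1-x)}$. If $g_k\ne0$, then $k(1+x)/(1-x)=\pm1$, which is impossible because $(1+x)/(1-x)>1$. So $R^1\pi_*\mathcal O$ has no nonzero section, and the Leray sequence gives $H^1(M,\mathcal O)\cong H^1(E,\mathcal O_E)\cong\CC$.
\end{proof}

The second family uses a theorem of Console and Fino \cite{CF}. Call an invariant complex structure on a nilmanifold \emph{abelian} if $d$ maps invariant $(1,0)$-forms to $(1,1)$-forms. Invariant forms compute the Dolbeault cohomology of such a structure and of all invariant complex structures sufficiently close to it. See \cite{HST} for arbitrary invariant complex structures.

\begin{proposition}\label{iwasawa}
There is a compact connected $12$-manifold $M$ with a family as in Lemma~\ref{limits}, integrable for $xy=0$, such that $\Td(M,J_{x,y})=0$ and, for small $x>0$,
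\[
H_{\db}^{0,1}(M,J_{0,1})=H_{\db}^{0,5}(M,J_{0,1})=0,\qquad H_{\db}^{0,3}(M,J_{x,0})=0.
\]
\end{proposition}
\begin{proof}
Let $G=\CC^2\times\CC$ be the complex Heisenberg group, with product
\[
(u,t)(u',t')=(u+u',\,t+t'+\det(u,u')).
\]
A matrix $g\in GL_2(\CC)$ acts by the automorphism $(u,t)\mapsto(gu,t\det g)$. Put $\omega=e^{2\pi i/3}$, $I_1=\ZZ[i]^3\backslash G$, and $I_2=\ZZ[\omega]^3\backslash G$. The commuting matrices
\[
S=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad\Phi=2-i(1+2S)
\]
belong to $SL_2(\ZZ[i])$. Their eigenvalues on the two common eigenlines are $(\omega^{-1},\nu^{-1})$ and $(\omega,\nu)$, where $\nu=2+\sqrt3$. Choose corresponding eigenforms $\alpha_1,\alpha_2\in\langle du_1,du_2\rangle$ on $I_1$, and put $\beta_1=du_1$, $\beta_2=du_2$ on $I_2$. Let $\alpha_3$ and $\beta_3$ be the multiples of the left-invariant form $dt-\det(u,du)$ for which
\[
d\alpha_3=\alpha_1\alpha_2,\qquad d\beta_3=\beta_1\beta_2.
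\]

On $I_1\times I_2$, let $J_{x,y}$ be the structure with $(1,0)$-coframe
\begin{equation}\label{coframe}
\bar\alpha_1,\quad\alpha_2-y\beta_3,\quad\bar\alpha_3,\quad\beta_1-x\bar\beta_1,\quad\bar\beta_2,\quad\bar\beta_3.
\end{equation}
Modulo the ideal generated by these forms, the differential of the second is $-xy\,\bar\beta_1\beta_2$ and the other differentials vanish. So $J_{x,y}$ is integrable exactly when $xy=0$. The structure $J_{0,0}$ is abelian, and $\varphi=\Phi\times\id$ satisfies $\varphi^*J_{x,y}=J_{x,y/\nu}$.

Let $\tau$ be the central translation $t\mapsto t+1/18$ of $I_1$, and set
\[
\sigma=S\tau\times\mathrm{diag}(-1,-\omega).
\]
This diffeomorphism has order $18$ and commutes with $\varphi$. Each form in \eqref{coframe} is an eigenform of $\sigma^*$, so $\sigma$ preserves $J_{x,y}$. If $\sigma^j$ has a fixed point, then so does $(S\tau)^{3j}=\tau^{3j}$, whence $6\mid j$. In that case $(S\tau)^j=\tau^j$ has a fixed point, whence $18\mid j$. Thus $\langle\sigma\rangle$ acts freely, and the family and $\varphi$ descend to $M=(I_1\times I_2)/\langle\sigma\rangle$. The Todd genus vanishes because the finite cover has trivial complex tangent bundle.

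For small $x,y$ with $xy=0$, the theorem of Console and Fino shows that $H_{\db}^{0,*}(M,J_{x,y})$ is computed by the $\sigma$-fixed part of the complex of invariant $(0,*)$-forms. This complex is the algebra of invariant forms modulo \eqref{coframe}. It is the exterior algebra on the following generators.
\[
\begin{array}{c|cccccc}
\text{generator}&a=\alpha_1&a'=\bar\alpha_2&c=\alpha_3&e=\bar\beta_1&e'=\beta_2&b=\beta_3\\\hline
\text{eigenvalue of }\sigma^*&\omega^{-1}&\omega^{-1}&1&-1&-\omega&\omega
\end{array}
\]
The differential is given by $\db c=y\,ab$ and $\db b=x\,ee'$, and it vanishes on the other generators. The fixed monomials are
\[
1,\quad ab,\quad a'b,\quad aee',\quad a'ee',\quad aa'bee'
\]
and their products with $c$.

Suppose that $x=0$ and $y\ne0$. Degree one is spanned by $c$, which is not closed. Degree five is spanned by $aa'bee'$, which is a multiple of $\db(ca'ee')$. This gives the assertions for $J_{0,1}$, which is isomorphic to $J_{0,\nu^{-k}}$ for every $k$.

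Suppose that $y=0$ and $x\ne0$. Degree three is spanned by $aee'$, $a'ee'$, $abc$, and $a'bc$. The first two are multiples of $\db(ab)$ and $\db(a'b)$. The last two have the linearly independent differentials $-x\,aee'c$ and $-x\,a'ee'c$. So there is no cohomology in degree three.
\end{proof}

The essential part of this example is the string $c\mapsto y\,ab\mapsto-xy\,aee'$. For $xy\ne0$, its largest quotient complex retains the first arrow and its largest subcomplex retains the second. The two integrable limits make the same two choices.

\begin{proof}[Proof of Theorem~\ref{main2}]
Taking the product with a complex projective space preserves the hypotheses of Lemma~\ref{limits}, the first Betti number, and the Todd genus. For integrable structures it also preserves the numbers $h^{p,0}$ and $h^{0,q}$.

(1) Multiply the family of Proposition~\ref{nakamura} by $\CP^{n-3}$. By Lemma~\ref{limits} and (H2), for small $x>0$ the structure $J_{x,1}$ has $h^{1,0}=0$ and $h^{0,1}\le1$. However, $b_1=2$.

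(2) Multiply the family of Proposition~\ref{iwasawa} by $\CP^{n-6}$. By Lemma~\ref{limits} and (H2), for small $x>0$ the structure $J_{x,1}$ has $h^{0,q}=0$ for all odd $q$. Hence $\sum_q(-1)^qh^{0,q}\ge h^{0,0}=1$, whereas the Todd genus is zero.

(3) For $n\le1$ every almost complex structure is integrable. For $n=2$, put
\[
h^{0,0}=1,\quad h^{1,0}=\lfloor b_1/2\rfloor,\quad h^{0,1}=\lceil b_1/2\rceil,\quad h^{0,2}=\lfloor b^+/2\rfloor,\quad h^{1,1}=b_2-2h^{0,2},
\]
and define the remaining numbers by $h^{p,q}=h^{2-p,2-q}$. These depend only on the oriented manifold, so (H1) and (H3) hold. Condition (H2) is the classical description of the Hodge numbers of a compact complex surface \cite[Section~IV.2]{BHPV}. The Fr\"olicher inequalities are equalities. The Todd genus $(1-b_1+b^+)/2$ is an integer, so $b_1$ and $b^+$ have opposite parities. It therefore equals $1-h^{0,1}+h^{0,2}$.
\end{proof}

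\begin{remark}\label{sharp}
Semicontinuity and the Fr\"olicher inequalities can be achieved separately in every dimension. The minimum over all Hermitian metrics of the dimension of the space of $\db$-harmonic $(p,q)$-forms satisfies (H1)--(H3). Indeed, a minimizing metric for $J_0$ extends to a smooth family of metrics compatible with $J_t$. The dimensions of the first finite-dimensional page $E_r$, $r\ge1$, of the Cirici--Wilson spectral sequence satisfy (H1), (H2), and the Fr\"olicher inequalities. Theorem~\ref{main2} shows that for $n\ge3$ no definition combines the merits of these two. Its proof uses (H3) only for real-analytic families with $J_0$ integrable.

Two questions remain. We do not know whether part (2) of Theorem~\ref{main2} holds for $n=3,4,5$. Our results also do not exclude a finite-dimensional theory that gives up semicontinuity and is functorial only for pseudoholomorphic maps, rather than for morphisms of multicomplexes.
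\end{remark}

\paragraph{Declaration on the use of artificial intelligence.}
The arguments and the text of this paper were produced by the AI model Claude.

\end{document}
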